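\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\mc}{\mathbb{C}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Strict positivity of direct images]
{A short proof of the strict positivity of direct images for strictly pseudoconvex families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deng, Hu, Jiang and Qin that the direct image bundles of a strictly pseudoconvex family of circular domains are strictly positive in the sense of Nakano. The Reinhardt and convex versions are included. Strictness comes from enlarging the family and applying the chain rule, and the only result quoted is the $L^2$-estimate of H\"ormander and Demailly.
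\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Strict pseudoconvexity survives small perturbations. For example, if a family of domains $\Omega_t=\{z\,|\,\rho(t,z)<0\}$ is defined by a strictly plurisubharmonic function, then the larger family $\{\rho<c|t|^2\}$ is still pseudoconvex near $t=0$ when $c>0$ is small. In this paper we use this fact to reduce the strict positivity of direct images to their semi-positivity, for which we also give a direct proof.

The idea is to treat the level of $\rho$ as a variable. Let $G(t,s)$ be the $L^2$ inner product obtained by integrating over $\{z\,|\,\rho(t,z)<s\}$. The given family has the metric $G(t,0)$, and the larger one has the metric $G(t,c|t|^2)$. By the chain rule, the curvature of the first at $t=0$ exceeds that of the second by $c\,\partial_sG(0,0)$, which is a positive boundary integral. So it is enough to show that the second is semi-positive. Averaging $G$ in $s$ replaces the moving boundary by a weight, and semi-positivity then follows from H\"ormander's estimate on a single fiber.

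In this way we prove the following theorem, which is the main result of \cite{DHJQ}. Throughout, metrics and defining functions are of class $C^2$.

\begin{thm}[{\cite[Theorem 1.4]{DHJQ}}]\label{thm:circular}
Consider a strictly pseudoconvex family $\Omega\subset U\times\mc^m$ of bounded domains over $U\subset\mc^n$ (Definition \ref{def:psc}), and a Nakano semi-positive metric $h$ on the trivial bundle of rank $r$ near $\overline\Omega$. Suppose that each $\Omega_t$ is a connected circular domain containing $0$, and that $h$ is $\mathbb S^1$-invariant in $z$. Fix $k\geq0$, and let $V$ be the space of $\mc^r$-valued homogeneous polynomials of degree $k$ on $\mc^m$. Then the metric
\begin{equation}\label{eq:H}
H_t(f,f'):=\int_{\Omega_t}h_{(t,z)}\bigl(f(z),f'(z)\bigr)\,d\lambda(z),\qquad f,f'\in V,
\end{equation}
on the bundle $U\times V$ is strictly positive in the sense of Nakano.
\end{thm}

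The same proof covers Reinhardt domains, which need not contain the origin.

\begin{thm}[{\cite[Theorem 1.5]{DHJQ}}]\label{thm:reinhardt}
Suppose instead that each $\Omega_t$ is a connected Reinhardt domain, that $h$ is $\mathbb T^m$-invariant in $z$, and that $V=z_1^{k_1}\cdots z_m^{k_m}\,\mc^r$ with integers $k_1,\dots,k_m\geq0$. Then \eqref{eq:H} is again strictly positive in the sense of Nakano.
\end{thm}

For $r=1$ these theorems are due to Deng, Hu and Qin \cite{DHQ}, whose method is extended in \cite{DHJQ}. That method starts from a quantitative curvature bound for a Bergman bundle of infinite rank. The bound is followed through a boundary collar, uniformly in three parameters, and combined with an inequality between boundary and interior norms. It is then carried to the limit by the converse of H\"ormander's theorem in \cite{DNWZ}. None of these steps is needed here. Only a sign has to survive our limit, and it does because the metrics converge in $C^2$.

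A second known approach uses the curvature formulas of Wang \cite{Wang17} and Qin \cite{Qin}, which are derived from horizontal lifts and contain a boundary term. It needs no symmetry and gives more information, but it is much longer and assumes $C^\infty$ and $C^4$ boundaries respectively.

Several of our ingredients are borrowed. The computation in Lemma \ref{lem:key} is Berndtsson's \cite{Ber98,Ber09}, written in finite rank. It goes back to Brascamp and Lieb \cite{BL76}, and was adapted to vector bundles in \cite{Rau13,Cor19}. Symmetry is used as in \cite{Ber98,DZZ17}, and the replacement of a domain by weights occurs in \cite{Ber98,DHQ}. Our contribution is the use of $G(t,s)$ for both the strictness and the passage to the limit.

Finally, the exponential map converts Theorem \ref{thm:reinhardt} into a statement of convex analysis, exactly as in \cite{DHJ20,DHJQ}.

\begin{thm}[{\cite[Theorem 1.6]{DHJQ}}]\label{thm:convex}
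Consider a strictly convex family $Q\subset U_0\times\mr^m$ of bounded connected domains over $U_0\subset\mr^n$ (Definition \ref{def:convex}), and a Nakano semi-positive Riemannian metric $g$ on the trivial bundle of rank $r$ near $\overline Q$. Then the metric $g^E_t:=\int_{Q_t}g_{(t,x)}\,d\lambda(x)$ on $U_0\times\mr^r$ is strictly positive in the sense of Nakano.
\end{thm}

The semi-positive version is the matrix-valued Pr\'ekopa theorem of Raufi \cite{Rau13}; see also \cite{Cor19,DHJ20}.

\section{Preliminaries}

\subsection{Notations and conventions}
Lebesgue measure is $d\lambda$, surface measure is $dS$, and $x_+:=\max\{x,0\}$. The indices $j,l$ refer to $t\in\mc^n$, the index $q$ refers to $z\in\mc^m$, and $a,b$ run over all the coordinates at hand. A Hermitian form is identified with its matrix by $h(u,v)=v^*hu$. What we call semi-positive is also called positive in \cite{DHJQ}.

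\subsection{Curvature positivity of Hermitian holomorphic vector bundles}
For a metric $h$ on a trivial bundle of finite rank, put
$$D_a:=\partial_a+h^{-1}\partial_ah,\qquad \Theta_{ab}:=-\dbar_b(h^{-1}\partial_ah).$$
The Nakano form of $h$ is the following Hermitian form on tuples $u=(u_a)$ of vectors:
\begin{equation}\label{eq:N}
N_h(u):=\sum_{a,b}h(\Theta_{ab}u_a,u_b)
=\Bigl|\sum_ah^{-1}(\partial_ah)u_a\Bigr|_h^2-\sum_{a,b}(\partial_a\dbar_bh)(u_a,u_b).
\end{equation}
We call $h$ Nakano semi-positive if $N_h\geq0$, and strictly positive if $N_h(u)>0$ for $u\neq0$. For holomorphic sections $u_a$, the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
\sum_{a,b}\partial_a\dbar_b\bigl(h(u_a,u_b)\bigr)=\Bigl|\sum_aD_au_a\Bigr|_h^2-N_h(u).
\end{equation}
Multiplying $h$ by $e^{-\varphi}$ adds $(\partial_a\dbar_b\varphi)\operatorname{Id}$ to $\Theta_{ab}$. It therefore preserves semi-positivity when $\varphi$ is $C^2$ and plurisubharmonic.

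\subsection{The $L^2$-estimate}

\begin{lem}[H\"ormander \cite{Hor65}, Demailly {\cite[Chapter VIII, Theorem 6.1]{Dem}}]\label{lem:L2}
Let $X\subset\mc^m$ be a bounded pseudoconvex domain, and let $h$ be a Nakano semi-positive metric on $X\times\mc^r$. Let $v=\sum_qv_q\,d\bar z_q$ be $\dbar$-closed, with $v_q\in L^2(X,h)$. Suppose that $\gamma\in L^1(X)$ and that, at each point,
$$2\re\sum_qh(v_q,\xi_q)-N_h(\xi)\leq\gamma\qquad\text{for all }\xi\in(\mc^r)^m.$$
Then $\dbar w=v$ has a solution with $\int_X|w|_h^2\,d\lambda\leq\int_X\gamma\,d\lambda$.
\end{lem}

The supremum over $\xi$ of the left side is the usual integrand $\langle[i\Theta,\Lambda]^{-1}v,v\rangle$. The estimate is often stated for smooth $h$. The $C^2$ case, which is also the one used in \cite{DHJQ}, follows by smoothing $he^{-\delta|z|^2}$ on relatively compact pseudoconvex subdomains and taking weak limits of the solutions.

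\subsection{Integrals over sublevel sets}

\begin{lem}\label{lem:G}
Let $Y\subset\mr^d$ be bounded and open, and let $\rho(t,x)$ and $F(t,x)$ be $C^2$ near $\{0\}\times\overline Y$, with $\rho$ real. Assume that $\rho(0,\cdot)$ is positive on $\partial Y$ and has nonzero gradient on its zero set $S\subset Y$. Then
$$G(t,s):=\int_{\{x\in Y\,|\,\rho(t,x)<s\}}F(t,x)\,d\lambda(x)$$
is $C^2$ near $(0,0)$, and $\partial_sG(0,0)=\int_SF(0,\cdot)\,dS/|\nabla_x\rho|$.
\end{lem}

\begin{proof}
By a partition of unity in $x$, we may assume that $F$ is supported in a small box around a point of $\overline Y$. If this point is not on $S$, then $\rho-s$ has a fixed sign on the box for small $(t,s)$, and the claim is clear. Otherwise choose the axes so that $\partial\rho/\partial x_1>0$ there. By the implicit function theorem, the sublevel set is given in the box by $x_1<\beta(t,s,x')$, with $\beta\in C^2$. Hence
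$$G(t,s)=\int A\bigl(t,\beta(t,s,x'),x'\bigr)\,dx',\qquad A(t,x):=\int_{-\infty}^{x_1}F(t,y,x')\,dy,$$
and this is $C^2$ because $A$ and $\beta$ are. Finally,
$\partial_s\beta\,dx'=dx'/(\partial\rho/\partial x_1)=dS/|\nabla_x\rho|$.
\end{proof}

\section{The proof of Theorems \ref{thm:circular} and \ref{thm:reinhardt}}

\begin{defn}\label{def:psc}
Let $\Omega\subset U\times\mc^m$ be a domain whose fibers $\Omega_t$, $t\in U$, are nonempty and bounded. It is a \emph{strictly pseudoconvex family} if $\Omega=\{\rho<0\}$ for a $C^2$ strictly plurisubharmonic function $\rho$ on a neighborhood of $\overline\Omega$ in $U\times\mc^m$, with $\nabla_z\rho\neq0$ on every $\partial\Omega_t$.
\end{defn}

This includes the families of \cite{DHJQ}, where $\rho$ is also required to extend to $U\times\mc^m$. We will use $\rho$ and $h$ only near the sets $\{t\}\times\overline{\Omega_t}$.

It suffices to work at one point of $U$, which we take to be $t=0$. Put $X:=\Omega_0$. This domain is pseudoconvex, since $-\log(-\rho(0,\cdot))$ is a plurisubharmonic exhaustion. In the circular case let $K=\mathbb S^1$ and $\kappa(\alpha)=\alpha^k$. In the Reinhardt case let $K=\mathbb T^m$ and $\kappa(\alpha)=\alpha_1^{k_1}\cdots\alpha_m^{k_m}$. In both cases
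\begin{equation}\label{eq:V}
V=\{f\in\mathcal O(X,\mc^r)\,|\,f(\alpha z)=\kappa(\alpha)f(z)\text{ for all }\alpha\in K\}.
\end{equation}
Indeed, in the first case the Taylor series at $0$ of such an $f$ has only terms of degree $k$. In the second case, off the coordinate hyperplanes, $f/(z_1^{k_1}\cdots z_m^{k_m})$ is holomorphic and independent of each $\arg z_q$, so it is locally constant. The identity theorem on $X$ then gives \eqref{eq:V}.

Next we localize. Let $Y:=\{z\,|\,\operatorname{dist}(z,X)<\delta\}$, with $\delta$ so small that $\rho$ and $h$ are defined near $\{0\}\times\overline Y$ and $\rho(0,\cdot)>0$ on $\overline Y\setminus\overline X$. For $t$ in a small ball $B$ about $0$, the connected set $\Omega_t$ meets $Y$ and misses $\partial Y$, so $\Omega_t\subset Y$. Each function $\rho(t,\alpha z)$, $\alpha\in K$, is strictly plurisubharmonic near $\overline B\times\overline Y$ and defines $\Omega$ there. At $t=0$ it is positive on $\overline Y\setminus\overline X$ and has positive outward derivative on $\partial X$. These properties pass to the average over $K$, so we may assume that $\rho$ is $K$-invariant.

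Choose $c>0$ such that $\hat\rho:=\rho-c|t|^2$ is plurisubharmonic on $B\times Y$. We cut off along $\hat\rho=0$ by means of
$$p(s):=1-(1+s)_+^3,\qquad \chi:=p_+^4.$$
The function $\chi$ is $C^2$, equals $1$ for $s\leq-1$, and vanishes exactly for $s\geq0$. Since $p$ is concave and nonincreasing, $-\log\chi$ is convex and nondecreasing on $(-\infty,0)$. So, for $\eps>0$,
$$h^\eps:=\chi(\hat\rho/\eps)\,h$$
is a $K$-invariant Nakano semi-positive metric on $\{\hat\rho<0\}\subset B\times Y$, an open set whose fiber over $0$ is $X$. On the rest of $B\times\overline Y$ it vanishes together with its first and second derivatives. Set
$$H^\eps_t(f,f'):=\int_Yh^\eps_{(t,z)}(f,f')\,d\lambda(z),\qquad f,f'\in V.$$
This is a $C^2$ metric near $t=0$. We may differentiate it twice under the integral sign, and at $t=0$ only $X$ contributes.

\begin{lem}\label{lem:key}
We have $N_{H^\eps}\geq0$ at $t=0$.
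\end{lem}

\begin{proof}
Given $u=(u_1,\dots,u_n)\in V^n$, put
$$\tilde u_j(t):=u_j-t_j\bigl((H^\eps)^{-1}\partial_jH^\eps\bigr)(0)\,u_j,$$
so that $D_j^{H^\eps}\tilde u_j=0$ at $t=0$. Each $\tilde u_j$ is also a holomorphic $\mc^r$-valued function of $(t,z)$, and we define
$$w:=\sum_jD_j^{h^\eps}\tilde u_j\Big|_{t=0}\in C^1(X,\mc^r).$$
With $p$ evaluated at $\rho(0,z)/\eps$, we have $w=O(p^{-1})$, $\dbar w=O(p^{-2})$ and $h^\eps=p^4h$ on $X$. Thus $w$ and $\dbar w$ have bounded $h^\eps$-norm.

Differentiate $H^\eps(\tilde u_j,\tilde u_l)=\int_Yh^\eps(\tilde u_j,\tilde u_l)\,d\lambda$ at $t=0$, and apply \eqref{eq:leibniz} to both sides. This gives
\begin{equation}\label{eq:second}
N_{H^\eps}(u)=\int_XN_{h^\eps}(u,0)\,d\lambda-\int_X|w|^2_{h^\eps}\,d\lambda,
\end{equation}
with bounded integrands. Here $(u,\xi)$ denotes the tuple with $t$-components $u_j(z)$ and $z$-components $\xi_q$.

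We claim that $w$ is orthogonal to every holomorphic $f\in L^2(X,h^\eps)$. If $f\in V$, then
$$\int_Xh^\eps(w,f)\,d\lambda=\sum_j\partial_j\bigl(H^\eps(\tilde u_j,f)\bigr)\Big|_{t=0}=0.$$
In general, the invariance of $h^\eps$ gives $w(\alpha z)=\kappa(\alpha)w(z)$. So the integral on the left is unchanged when $f$ is replaced by its Haar average $\int_K\overline{\kappa(\alpha)}f(\alpha z)\,d\alpha$, which lies in $V$ by \eqref{eq:V}. This proves the claim. Consequently $w$ has the least norm among all functions with the same $\dbar$.

Since $\dbar_qw=-\sum_j\Theta^{h^\eps}_{jq}u_j$, the semi-positivity of $h^\eps$ gives, for every $\xi$,
$$0\leq N_{h^\eps}(u,\xi)=N_{h^\eps}(u,0)-2\re\sum_qh^\eps(\dbar_qw,\xi_q)+N_{h^\eps}(0,\xi).$$
The last term is the Nakano form of $h^\eps$ restricted to $\{0\}\times X$. So Lemma \ref{lem:L2} applies with $v=\dbar w$ and $\gamma=N_{h^\eps}(u,0)$. By the minimality of $w$, the right side of \eqref{eq:second} is nonnegative.
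\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:circular} and \ref{thm:reinhardt}]
Define Hermitian forms on $V$ by
$$G(t,s)(f,f'):=\int_{\{z\in Y\,|\,\rho(t,z)<s\}}h_{(t,z)}(f,f')\,d\lambda(z).$$
By Lemma \ref{lem:G}, $G$ is $C^2$ near $(0,0)$. We have $H_t=G(t,0)$, and we put $\hat H_t:=G(t,c|t|^2)$.

The measure $d\mu:=-\chi'(s)\,ds$ is a probability measure on $[-1,0]$, and $\chi(\hat\rho/\eps)=\mu\{s\,|\,\rho<c|t|^2+\eps s\}$. By Fubini's theorem,
$$H^\eps_t=\int_{-1}^0G(t,c|t|^2+\eps s)\,d\mu(s).$$
Hence $H^\eps\to\hat H$ in $C^2$ near $t=0$ as $\eps\to0$. By Lemma \ref{lem:key} and \eqref{eq:N}, $N_{\hat H}\geq0$ at $t=0$.

At $t=0$ the metrics $H$ and $\hat H$ have the same value and the same first derivatives, while
$$\partial_j\dbar_l\hat H=\partial_j\dbar_lH+c\,\delta_{jl}\,\partial_sG(0,0).$$
Therefore \eqref{eq:N} and Lemma \ref{lem:G} give, at $t=0$,
\begin{equation}\label{eq:bound}
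N_H(u)=N_{\hat H}(u)+c\sum_j\partial_sG(0,0)(u_j,u_j)
\geq c\sum_j\int_{\partial X}|u_j|_h^2\,\frac{dS}{|\nabla_z\rho|}.
\end{equation}
By the maximum principle, a nonzero polynomial cannot vanish identically on $\partial X$. So $N_H(u)>0$ whenever $u\neq0$.
\end{proof}

\begin{rem}
Equality can occur in \eqref{eq:bound}. For $\rho=|t|^2+|z|^2-1$, constant $h$ and $c=1$, the enlarged family is a product and $\hat H$ is constant.
\end{rem}

\section{The proof of Theorem \ref{thm:convex}}

\begin{defn}\label{def:convex}
Let $Q\subset U_0\times\mr^m$ be a domain whose fibers $Q_t$, $t\in U_0$, are nonempty and bounded. It is a \emph{strictly convex family} if $Q=\{\rho_0<0\}$ for a $C^2$ function $\rho_0$ with positive definite Hessian on a neighborhood of $\overline Q$ in $U_0\times\mr^m$, with $\nabla_x\rho_0\neq0$ on every $\partial Q_t$.
\end{defn}

Following \cite{Rau13}, the Nakano form $N_g$ of a Riemannian metric $g$ is defined by \eqref{eq:N}, with real derivatives and real vectors. The Hermitian metric $g(\re\zeta)$ then has Nakano form $\frac14\bigl(N_g(u)+N_g(v)\bigr)$ at the tuple $u+iv$. So it is semi-positive, or strictly positive, exactly when $g$ is.

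\begin{proof}[Proof of Theorem \ref{thm:convex}]
On $(U_0+i\mr^n)\times(\mc\setminus\{0\})^m$ define
$$L(\tau,z):=(\re\tau,\log|z_1|,\dots,\log|z_m|),$$
and set
$$\Omega:=L^{-1}(Q),\qquad\rho:=\rho_0\circ L,\qquad h:=\frac{g\circ L}{|z_1\cdots z_m|^2}.$$
The fibers $\Omega_\tau\cong Q_{\re\tau}\times\mathbb T^m$ are connected Reinhardt domains, relatively compact in $(\mc\setminus\{0\})^m$. In the local holomorphic coordinates $(\tau,\log z_1,\dots,\log z_m)$, the map $L$ is the real part. Hence $\rho$ is strictly plurisubharmonic, $\nabla_z\rho\neq0$ on $\partial\Omega_\tau$, and $g\circ L$ is Nakano semi-positive. So is the $\mathbb T^m$-invariant metric $h$, because $\log|z_1\cdots z_m|$ is pluriharmonic.

In polar coordinates,
$$\int_{\Omega_\tau}h_{(\tau,z)}\,d\lambda(z)=(2\pi)^m g^E_{\re\tau}.$$
The left side is strictly positive in the sense of Nakano by Theorem \ref{thm:reinhardt} with $k_1=\dots=k_m=0$. Therefore so is $g^E$.
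\end{proof}

\end{document}
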